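\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma-def}[theorem]{Lemma/Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\VSP}{VSP}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[Are most varieties of sums of powers irreducible?]{Are most varieties of sums of powers irreducible?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{2020 Mathematics Subject Classification:} 14N07, 14N05, 11T06}
\thanks{\emph{Keywords:} Waring decompositions, varieties of sums of powers, prime ideals, Bertini's theorem}

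\begin{document}

\begin{abstract}
Do the ways of writing a general complex form as a sum of $h$ powers of linear forms make up one irreducible family? We prove that they do whenever there are infinitely many, in every degree and any number of variables. We also determine exactly when the defining equations generate a prime ideal. As an application we find how many powers are needed to represent most forms over a finite field of large characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Take a general complex form $F$ of degree $d\geq 2$ in $m\geq 2$ variables, and consider the equation
\begin{equation}\label{eq:waring}
v_1^d+\cdots+v_h^d=F
\end{equation}
in unknown linear forms $v_1,\dots,v_h$. Comparing coefficients gives $N=\binom{m+d-1}{d}$ polynomial equations in $hm$ unknowns. The solutions, up to reordering and scaling the $v_i$, are parametrized by the \emph{variety of sums of powers} $\VSP(F,h)$. Is this variety irreducible, and do the $N$ equations generate a prime ideal?

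Several things can get in the way.
\begin{enumerate}
\item[(1)] If $hm<N$, there is no solution.
\item[(1')] There may be no solution although $hm\geq N$; e.g.\ a general ternary quartic is not a sum of five fourth powers.
\item[(2)] If $hm=N$, there may be several isolated solutions; e.g.\ for a general ternary form of degree seven, $\VSP(F,12)$ consists of five points~\cite{RS}.
\item[(3)] A determinant may take two values; e.g.\ the solutions of $v_1^2+\cdots+v_m^2=F$ form a copy of the orthogonal group, which has two components.
\item[(3')] The same happens whenever $d$ is even and $h$ is the number of monomials of degree $d/2$; e.g.\ for a ternary sextic written as a sum of ten powers.
\end{enumerate}
Theorem~\ref{thm:main} says that nothing else happens, and that (3) and (3') do not affect $\VSP(F,h)$. In particular, $\VSP(F,h)$ is irreducible whenever its dimension is positive.

\medskip

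Alexander and Hirschowitz~\cite{AH} determined when $\VSP(F,h)$ is non-empty, and hence its dimension. Galuppi and Mella~\cite{GM} determined when a finite $\VSP(F,h)$ is a single point. In positive dimension there are explicit descriptions for binary forms, for quadrics, and for a few sporadic pairs $(m,d)$; see~\cite{Mukai,RS,IR}. Massarenti and Mella~\cite{MM} studied the birational geometry for larger $h$. To our knowledge, for the smallest possible $h$, irreducibility was known only in such special cases. It does not follow from a dimension count: for the Veronese surface projected to $\PP^4$, the secant lines through a general point form three families, corresponding to the three double lines of a Steiner surface.

Our result is an analogue of Yu's theorem~\cite{Yu} on prime ideals generated by general sparse polynomials. Her idea is that a rank condition with one dimension to spare, the \emph{dragon marriage} condition, is what Bertini's theorem needs, so that only square systems can obstruct irreducibility. In~\eqref{eq:waring} only the constant terms vary, so we cannot apply Bertini's theorem to one equation at a time as she does. We apply it once, and the spare dimension comes from a line in the projectivized space of unknowns. The corresponding rank condition is an Alexander--Hirschowitz theorem in which one of the points is not general.

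Section~\ref{sec:main} contains the theorem and its proof, and Section~\ref{sec:finite} the application to finite fields.

\section{Main Theorem}
\label{sec:main}

Let $V=\CC^m$ be the space of linear forms and $W=S^dV$. The solution set of~\eqref{eq:waring} is the fiber over $F$ of
\[
\sigma=\sigma_h:V^h\to W,\qquad (v_1,\dots,v_h)\mapsto v_1^d+\cdots+v_h^d .
\]
The word \emph{general} refers to a dense Zariski open subset. For general $F$, the solutions with pairwise linearly independent $v_i$ are dense in the fiber, and $\VSP(F,h)$ is the closure of their image in the Hilbert scheme of $h$ points of $\PP V$.

We identify $W^*$ with the forms of degree $d$ on $V$ by $\langle f,v^d\rangle=f(v)$. A form is \emph{singular} at $v$ if all its first derivatives vanish at $v$. Let $\Lambda(v_1,\dots,v_k)\subseteq W^*$ consist of the forms singular at every $v_i$. This is the annihilator of the image of the differential of $\sigma_k$ at $(v_1,\dots,v_k)$. Let $g=g(m,d)\geq2$ be the least $k$ for which it is zero at general vectors. Then~\eqref{eq:waring} is solvable for general $F$ if and only if $h\geq g$. The value of $g$ is given by the following theorem of Alexander and Hirschowitz; see~\cite{AH,BO}.

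\begin{lemma}
\label{lem:AH}
Let $v_1,\dots,v_k\in V$ be general. If $d=2$ and $k\leq m$, then $\Lambda(v_1,\dots,v_k)$ has dimension $\binom{m-k+1}{2}$. If $d\geq3$, it has dimension $\max(0,N-km)$, except when $(m,d,k)$ is $(3,4,5)$, $(4,4,9)$, $(5,4,14)$ or $(5,3,7)$, in which cases it has dimension $1$.
\end{lemma}

From now on $h\geq g$. Let $B$ be the integral closure of $\CC[W]$ in $\CC[V^h]$. It is a finitely generated graded normal domain. With $Z=\Spec B$, the map $\sigma$ factors as
\[
V^h\xrightarrow{\ \psi\ }Z\xrightarrow{\ \pi\ }W,
\]
where $\pi$ is finite and $\psi$ has irreducible general fibers. So $\deg\pi$ is the number of irreducible components of a general fiber of $\sigma$. The group $\mu_d^h$, which multiplies the $v_i$ by $d$-th roots of unity, acts on $Z$. The quotient $\bar Z$ is normal and gives a second factorization $\sigma=\bar\pi\circ\bar\psi$, and $\deg\bar\pi$ is the number of $\mu_d^h$-orbits of components.

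A normal variety is analytically irreducible at every point. Hence $\pi$ is \'etale at every point through which it has a local holomorphic section, and the same holds for $\bar\pi$. In particular, both maps are \'etale at the images of all points outside the critical locus
\[
\cT=\{(v_1,\dots,v_h)\in V^h:\Lambda(v_1,\dots,v_h)\neq0\}.
\]

We use Bertini's theorem in the following form~\cite[Theorems 1.1 and 2.1]{FL}.

\begin{quote}
Let $Y$ be an irreducible projective variety, $\alpha:Y\to\PP^s$ a morphism, and $L\subseteq\PP^s$ a linear subspace of codimension less than $\dim\alpha(Y)$. Then $\alpha^{-1}(L)$ is irreducible for general $L$, and connected for every $L$.
\end{quote}

The way we apply it is borrowed from the study of ramification loci in~\cite{FL}.

\begin{lemma}
\label{lem:bertini}
Suppose $\Pi\subseteq V^h$ is a two-dimensional linear subspace such that $\pi$ is \'etale at $\psi(y)$ for all non-zero $y\in\Pi$. Then $\deg\pi=1$. The same statement holds for $\bar\pi$ and $\bar\psi$.
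\end{lemma}

\begin{proof}
It suffices to find a fiber of $\pi$ that consists of one point at which $\pi$ is \'etale. The fiber $\pi^{-1}(0)$ is one point, the vertex of the cone $Z$. So we may assume that $\sigma(y)\neq0$ for all non-zero $y\in\Pi$.

Let $Y=\operatorname{Proj}(\CC[\Pi]\otimes B)$, an irreducible variety of dimension $N+1$. The map $(y,z)\mapsto(\sigma(y),\pi(z))$ is homogeneous and vanishes only at the vertex of $\Pi\times Z$. It therefore defines a finite morphism $\alpha:Y\to\PP(W\oplus W)$. The diagonal is a linear subspace of codimension $N$, so its preimage is connected by Bertini's theorem. Since $\CC^*$-orbits are connected, so is the punctured cone over this preimage,
\[
E=\{(y,z)\in(\Pi\setminus 0)\times Z:\sigma(y)=\pi(z)\}.
\]
The graph of $\psi$ is closed in $E$. It is also open, because $\pi$ is injective near each $\psi(y)$. Hence it is all of $E$, and $\pi^{-1}(\sigma(y))=\{\psi(y)\}$. The proof for $\bar\pi$ is identical.
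\end{proof}

There are two ways to find such a plane. The first is a rank condition stronger than $h\geq g$.

\begin{lemma-def}
\label{lem:dragon}
The following are equivalent, and they imply $\deg\pi=1$.
\begin{enumerate}
\item The locus $\cT$ has codimension at least two in $V^h$.
\item For general $v_1,\dots,v_{h-1}\in V$ and a general two-dimensional subspace $U\subseteq V$, we have $\Lambda(v_1,\dots,v_{h-1},v)=0$ for every non-zero $v\in U$.
\end{enumerate}
We call this the \emph{dragon condition}: the dragon may put the last point anywhere on the line $\PP U$.
\end{lemma-def}

That a codimension two critical locus forces irreducible general fibers of a homogeneous map is known; compare~\cite[Theorem 1.1]{PPY}.

\begin{proof}
The locus $\cT$ is stable under permuting the vectors and under scaling each of them. A cone of codimension at least two meets a general plane only at the origin. Applied to a general slice of $\cT$, this gives $(1)\Rightarrow(2)$. Applied to $\cT$ itself, it gives $\deg\pi=1$ by Lemma~\ref{lem:bertini}. If (1) fails, then by symmetry $\cT$ contains a hypersurface whose equation is homogeneous of positive degree in $v_h$. This equation has a non-zero root in $U$, so (2) fails.
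\end{proof}

The second way is to let one summand go to zero, as one does in the study of unique decompositions by tangential projection~\cite{Mella}.

\begin{lemma}
\label{lem:boundary}
If $\pi$ is \'etale at $\psi(v_1,\dots,v_{h-1},0)$ for general $v_1,\dots,v_{h-1}$, then $\deg\pi=1$. The same statement holds for $\bar\pi$ and $\bar\psi$.
\end{lemma}

\begin{proof}
Let $E\subseteq\cT$ be the set of $y$ such that $\pi$ is not \'etale at $\psi(y)$. It is a closed cone, stable under permuting the vectors. Fix general $v_1,\dots,v_h$ and consider the subspace $\{(t_1v_1,\dots,t_hv_h)\}\cong\CC^h$. Points with all $t_i\neq0$ lie outside $\cT$. By hypothesis and symmetry, $E$ contains none of the hyperplanes $t_i=0$. So $E$ meets $\CC^h$ in codimension at least two, and Lemma~\ref{lem:bertini} applies to a general plane in $\CC^h$. The same argument works for $\bar\pi$.
\end{proof}

If $h>g$, then $(v_1,\dots,v_{h-1},0)\notin\cT$ for general $v_i$, so $\deg\pi=1$. The difficulty lies in the case $h=g$. There we set
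\[
c=\dim\Lambda(v_1,\dots,v_{h-1})\geq1\qquad\text{for general }v_1,\dots,v_{h-1}.
\]
The next three lemmas treat $c=1$, cubics, and higher degrees. The exceptional situation of examples (3) and (3') is
\begin{equation}\label{eq:cat}
d\text{ is even and }h=\binom{m-1+d/2}{m-1}. \tag{$*$}
\end{equation}

\begin{lemma}
\label{lem:c1}
If $h=g$ and $c=1$, then $\deg\bar\pi=1$ and $\deg\pi\leq2$. If moreover \eqref{eq:cat} fails, then $\deg\pi=1$.
\end{lemma}

\begin{proof}
Let $p=(v_1,\dots,v_{h-1})$ be general and $\Lambda(p)=\CC f$. The map $\sigma_{h-1}$ has rank $N-1$ at $p$. Choose an $(N-1)$-dimensional submanifold $\Omega\ni p$ on which it is an immersion, and a vector $v_0$ with $f(v_0)\neq0$. Then
\[
\Omega\times\CC\to W,\qquad(p',\tau)\mapsto\sigma_{h-1}(p')+\tau v_0^d
\]
is a local isomorphism at $(p,0)$. It lifts to $\bar Z$ as $\bar\psi(p',\tau^{1/d}v_0)$, which is single-valued and holomorphic. So $\bar\pi$ has a local section through $\bar\psi(p,0)$, and $\deg\bar\pi=1$ by Lemma~\ref{lem:boundary}.

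Thus the invariants of $\mu_d^h$ in $B$ are $\CC[W]$, and $\deg\pi$ is the number of characters of $\mu_d^h$ that occur in $B$. Let $\phi\in B$ be an eigenvector with character $\chi$. Then $\phi^d=P\circ\sigma$ for some $P\in\CC[W]$. The image of $\sigma_{h-1}$ is dense in an irreducible hypersurface, whose tangent hyperplane at $\sigma_{h-1}(p)$ is defined by $f$. Let $j$ be the order of vanishing of $P$ along this hypersurface. For general $p$,
\[
\phi(p,v)^d=\lambda f(v)^j+(\text{terms of higher degree in }v),\qquad\lambda\neq0 .
\]
So the lowest homogeneous part $\phi_0$ of $\phi(p,\cdot)$ has degree $j$ and satisfies $\phi_0^d=\lambda f^j$. The same argument applies to each of the $h$ vectors, with the same $j$. Hence $\chi(\zeta_1,\dots,\zeta_h)=(\zeta_1\cdots\zeta_h)^j$.

Write $f=f_0^s$ with $s$ maximal. Unique factorization gives $d\mid sj$, so $\deg\pi\leq s$. Suppose $s\geq2$. Then $\Lambda(p)$ contains $f_1^2f_2$ for every form $f_1$ of degree $d/s$ that vanishes at $v_1,\dots,v_{h-1}$, and every form $f_2$ of degree $d-2d/s$. Since $c=1$, we must have $s=2$, and $f_0$ spans the forms of degree $d/2$ vanishing at $h-1$ general points. This means that \eqref{eq:cat} holds.
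\end{proof}

\begin{lemma}
\label{lem:cubic}
If $d=3$, $3\mid m$ and $h=g$, then $\deg\pi=1$.
\end{lemma}

\begin{proof}
Put $k=m(m+3)/6$. Then $N=km+m/3$, so $h=k+1$ by Lemma~\ref{lem:AH}. We claim that
\begin{equation}\label{eq:cubic}
\Lambda(v_1,\dots,v_k,v_1+v_2)=0\quad\text{for general }v_1,\dots,v_k .
\end{equation}
One configuration with this property is enough. For $m=3$, the only cubic singular at the three coordinate vectors is the product of the coordinates, and it is not singular at $(1,1,0)$.

For $m\geq6$ we use induction and the specialization of Brambilla and Ottaviani. Let $L\subset V$ have codimension three and put $k'=k-m=m(m-3)/6$. Take $v_1,\dots,v_{k'}$ general in $L$ and the other $m$ vectors general in $V$. Let $\Lambda_L$ be the space of cubics in $\Lambda(v_1,\dots,v_k)$ that vanish on $L$. By induction, it contains the space in~\eqref{eq:cubic}. According to~\cite[Proposition 5.4(ii)]{BO}, no non-zero element of $\Lambda_L$ vanishes on a general scheme of length $m/3$ that is supported at a point of $\PP L$ and meets $\PP L$ in length $m/3-1$. Such a scheme imposes at most one condition on $\Lambda_L$, so $\dim\Lambda_L\leq1$.

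If the claim fails, then $\Lambda_L$ is spanned by a cubic $f$ that is singular at $v_1+v_2$. As the configuration is general, symmetry shows that $f$ is singular at $v_i+v_j$ for all $i,j\leq k'$. The derivatives of $f$ are quadrics, and $v_1,\dots,v_{k'}$ span $L$ because $k'\geq m-3$. So $f$ is singular along $L$. In coordinates $(y,z)$ with $L=\{z_1=z_2=z_3=0\}$ we get $f=\sum_iy_iq_i(z)+q_0(z)$. The conics $q_i=\partial f/\partial y_i$ vanish at $m\geq6$ general points of $\PP^2$, so they are zero. Then the plane cubic $q_0$ is singular at six general points, so it is zero too. This contradiction proves~\eqref{eq:cubic}.

Now let $v_1,\dots,v_k$ be general, and let $U$ be the span of $v_1$ and $v_2$. The map $U^2\to S^3U$ given by the sum of cubes is a local isomorphism at $(v_1,v_2)$. So for small $t$ there are $v_1(t),v_2(t)\in U$, holomorphic in $t$, with $v_i(0)=v_i$ and
\[
v_1(t)^3+v_2(t)^3+t^3(v_1+v_2)^3=v_1^3+v_2^3 .
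\]
The points $y(t)=(v_1(t),v_2(t),v_3,\dots,v_k,t(v_1+v_2))$ lie in one fiber of $\sigma$. Since $\pi$ is finite, $\psi(y(t))$ is constant. For small $t\neq0$, a cubic in $\Lambda(y(t))$ is singular at three distinct points of $\PP U$, hence along $U$, and so it is zero by~\eqref{eq:cubic}. Thus $\pi$ is \'etale at $\psi(y(t))=\psi(v_1,\dots,v_k,0)$, and Lemma~\ref{lem:boundary} applies.
\end{proof}

In higher degree we verify the dragon condition. We use one step of the differential Horace method of~\cite{AH}, which moves some of the points into a hyperplane $H$. This step cannot control the remaining points when they too lie in $H$. An invariance argument will show that it does not need to.

\begin{lemma}
\label{lem:horace}
Suppose $d\geq4$, $m\nmid N$ and $h=g$. Suppose also that either $m\geq8$, or $m\geq4$ and $d\geq8$. Then the dragon condition holds.
\end{lemma}

\begin{proof}
Put $n=m-1$, and let $H=\{\ell=0\}\subset V$ be a hyperplane. The forms of degree $j$ on $V$ and on $H$ have dimensions $N_j=\binom{n+j}{j}$ and $M_j=\binom{n+j-1}{j}=N_j-N_{j-1}$. By our hypotheses, none of the four exceptions in Lemma~\ref{lem:AH} occurs on $H$ in degree $d$, or on $V$ in degree $d$, $d-1$ or $d-2$. In particular $hm=N+e$ with $1\leq e\leq n$. Define $u,\epsilon,r,k$ by
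\[
M_d=nu+\epsilon,\quad 0\leq\epsilon<n,\qquad r=h-u-\epsilon,\qquad k=r+\epsilon .
\]
Then
\begin{equation}\label{eq:count}
mr+n\epsilon+u=N_{d-1}+e\qquad\text{and}\qquad u\leq M_d/n=N_{d-1}/d .
\end{equation}

\smallskip
\emph{Step 1. The following inequalities hold:}
\begin{align*}
&\text{(a) } m(k+1)\leq N_{d-1}, &&\text{(b) } r>g(m,d-2),\\
&\text{(c) } 2k>m(d-2), &&\text{(d) } mr>h .
\end{align*}
We have $M_4\geq3n^2$ for $n\geq7$ and $M_7\geq3n^2$ for $n\geq3$. So $M_d\geq3n^2$, and also $M_{d-1}\geq3n^2$ if $d\geq5$. Thus $u\geq3n\geq e+\epsilon+m$. Since $mk=N_{d-1}+e+\epsilon-u$, this proves (a). Note that (d) is equivalent to $nr>u+\epsilon$.

Let $d=4$. From $m\nmid N$ and $4N=m\binom{m+3}{3}$ we see that $m$ is even. Then $n$ is odd, so $\epsilon=0$ and $u=N_3/4$ by~\eqref{eq:count}. Hence $mr>3u$, which gives (d). It also gives $r>(m+1)(m+2)/8>m$, which proves (b) and (c).

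Let $d\geq5$. We have $u\leq M_{d-1}(n+d-1)/(nd)\leq M_{d-1}/2$ and $n\epsilon+m\leq n^2+1\leq M_{d-1}/2$. Therefore
\[
m(r-1)-N_{d-2}=M_{d-1}-u-n\epsilon-m+e>0,
\]
and (b) follows from Lemma~\ref{lem:AH}. As $k\geq r>N_{d-2}/m$, for (c) it suffices that $2N_j/j\geq m^2$ at $j=d-2$. The left side increases with $j$. The inequality holds at $j=3$ for $m\geq8$, and at $j=6$ for $4\leq m\leq7$. Finally $N_{d-1}>3n^2$, so $u\leq N_{d-1}/5$, $n\epsilon<N_{d-1}/3$ and $\epsilon<N_{d-1}/9$. By~\eqref{eq:count},
\[
nr\geq\tfrac34mr>\tfrac34\cdot\tfrac7{15}N_{d-1}>\left(\tfrac15+\tfrac19\right)N_{d-1}>u+\epsilon .
\]

\smallskip
Let $a\in H^u$ and $b\in H^\epsilon$ be general, and let $X=(V\setminus H)^r$. For $x\in X$, let $\Lambda'(x)$ be the space of forms of degree $d-1$ on $V$ that are singular at every $x_i$ and whose restriction to $H$ is singular at every $b_j$. Call $x$ \emph{bad} if some non-zero element of $\Lambda'(x)$ vanishes at every $a_i$.

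\smallskip
\emph{Step 2. The bad points have codimension at least two in $X$.}

Being singular at $k$ given vectors is a system of $mk$ linear conditions on forms of degree $d-1$. Let $\rho$ be $mk$ minus its rank, a function on $V^k$. By (a) and Lemma~\ref{lem:AH}, $\rho=0$ at a general point.

Suppose that $\rho\geq2$ along an irreducible hypersurface $Q=0$. The polynomial $Q$ is $\SL(V)$-invariant, so it involves $j\geq2$ of the $k$ vectors. By (a), the $m(k+1)\times N_{d-1}$ matrix of conditions for $k+1$ vectors has a non-zero maximal minor. This minor has degree $m(d-2)$ in the first vector. It is divisible by the square of every copy of $Q$ obtained by substituting $k$ of the $k+1$ vectors in some order. At least $\binom{k}{j-1}\geq k$ distinct copies involve the first vector. This contradicts (c), so $\{\rho\geq2\}$ has codimension at least two.

The function $\rho$ is invariant under $\GL(V)$, which is transitive on independent $\epsilon$-tuples. So the statements about $\rho$ remain true for $\rho(b,x)$ as a function of $x$. By~\eqref{eq:count},
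\[
\dim\Lambda'(x)\leq u-e+\rho(b,x).
\]
Hence $\dim\Lambda'(x)\leq u-1$ for general $x$, and $\dim\Lambda'(x)\leq u$ outside codimension two.

If $\ell f''\in\Lambda'(x)$ with $f''\neq0$, then $f''$ has degree $d-2$ and is singular at every $x_i$. By (b), the set of such $x$ does not dominate the product of any $r-1$ of the factors $V$. It therefore contains no hypersurface.

Remove these two sets of codimension at least two from $X$, and stratify the rest by $s=\dim\Lambda'(x)$. Each stratum $X_s$ satisfies $\dim X_s+s\leq mr+u-1$, and the non-zero forms in $\Lambda'(x)$ do not vanish identically on $H$. So the triples $(x,[f'],a)$ with $x\in X_s$, $[f']\in\PP\Lambda'(x)$, $a\in H^u$ and all $f'(a_i)=0$ form a set of dimension at most
\[
\dim X_s+(s-1)+u(n-1)\leq mr-2+un .
\]
Its fiber over a general $a\in H^u$ has dimension at most $mr-2$, as required.

\smallskip
Fix $w\in V$ with $\ell(w)=1$, and let $b^t_j=b_j+tw$.

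\smallskip
\emph{Step 3. Suppose $(a,b^t,x^t)\in\cT$ for a sequence of non-zero $t\to0$, and $x^t\to x\in X$. Then $x$ is bad.}

Choose a non-zero $f\in\Lambda(a,b^t,x^t)$ for each $t$. Write $f=f_H+\ell f'$ with $\partial_wf_H=0$, and regard $f_H$ as a form on $H$. Since $f$ is singular at $a_i$, so is $f_H$, and $f'(a_i)=0$. Since $f$ and its derivatives vanish at $b^t_j$, we have
\begin{equation}\label{eq:limit}
f_H(b_j)=t^2\,\partial_wf'(b^t_j),\qquad
\partial_\xi f_H(b_j)=-t\,\partial_\xi f'(b^t_j)\quad\text{for }\xi\in H .
\end{equation}
By Lemma~\ref{lem:AH}, the forms of degree $d$ on $H$ singular at all $a_i$ make up a space of dimension $\epsilon$. Evaluation at the general points $b_j$ is injective on this space. So the first equation in~\eqref{eq:limit} gives $\|f_H\|\leq C|t|^2\|f'\|$, with $C$ independent of $t$.

In particular $f'\neq0$. Normalize $\|f'\|=1$ and pass to a subsequence along which $f'\to f'_0$. Then $f'_0(a_i)=0$. The second equation in~\eqref{eq:limit} gives $\partial_\xi f'(b_j^t)=O(t)$, so $f'_0|_H$ is singular at $b_j$. Finally $f\to\ell f'_0$ and $\ell(x_i)\neq0$, so $f'_0$ is singular at $x_i$. Thus $x$ is bad.

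\smallskip
\emph{Step 4. The locus $\cT$ has no component of codimension one.}

Otherwise let $G$ be the product of the equations of all such components. It is $\SL(V)$-invariant, and homogeneous of the same degree $\delta>0$ in each of the $h$ vectors. Use coordinates on $V$ dual to a basis of $H$ together with $w$. By invariance under the diagonal torus of $\SL(V)$, every monomial of $G$ has total degree exactly $h\delta/m$ in the coordinates $\ell(v_1),\dots,\ell(v_h)$.

The polynomial $G(a,b^t,x)$ in $t$ and $x$ is not zero, since otherwise every $x\in X$ would be bad by Step 3. Write it as $t^\kappa(G_0(x)+O(t))$ with $G_0\neq0$. Then $G_0$ is homogeneous of degree $\delta$ in each $x_i$. Its total degree in $\ell(x_1),\dots,\ell(x_r)$ is at most $h\delta/m$, which is less than $r\delta$ by (d). So $G_0$ is not a scalar multiple of $\prod_i\ell(x_i)^\delta$, and its zero set meets $X$ in a non-empty hypersurface.

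Let $x$ be a point of this hypersurface. Hurwitz's theorem, on a line through $x$ along which $G_0\not\equiv0$, gives points $x^t\to x$ with $G(a,b^t,x^t)=0$. By Step 3, $x$ is bad. This contradicts Step 2.
\end{proof}

It remains to put the cases together.

\begin{theorem}
\label{thm:main}
Let $F$ be a general complex form of degree $d\geq2$ in $m\geq2$ variables, and let $h\geq1$. The variety $\VSP(F,h)$ is non-empty and irreducible if and only if $h\geq g(m,d)$ and one of the following holds:
\begin{enumerate}
\item $hm>N$, or
\item $(m,d,h)$ is $(2,2h-1,h)$, $(3,5,7)$ or $(4,3,5)$.
\end{enumerate}
The $N$ equations~\eqref{eq:waring} generate a prime ideal if and only if $h\geq g(m,d)$, $hm>N$, and \eqref{eq:cat} fails. If $h\geq g(m,d)$, $hm>N$, and \eqref{eq:cat} holds, then the ideal is the intersection of two distinct primes.
\end{theorem}

\begin{remark}
The last case occurs for quadrics with $h=m$, for binary forms of even degree with $h=d/2+1$, and for $(m,d,h)=(3,4,6)$, $(3,6,10)$, $(4,4,10)$, $(5,4,15)$.
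\end{remark}

\begin{proof}
We begin with the obstructions. If $h<g$, there are no solutions. Let $h\geq g$, so that $hm\geq N$. If $hm=N$, the solution set is finite and $\mu_d^h$ acts freely on it, so the ideal is not prime. In this case $\VSP(F,h)$ is finite, and by~\cite{GM} it is a single point exactly in the cases listed in (2).

Suppose \eqref{eq:cat} holds, and let $f_1,\dots,f_h$ be the monomials of degree $d/2$ on $V$. Put $\Delta=\det(f_i(v_j))\neq0$. Then
\[
\Delta^2=\det\big(\langle f_if_j,\,v_1^d+\cdots+v_h^d\rangle\big)\in\CC[W],
\]
so $\Delta\in B$. Since $\Delta$ changes sign when two vectors are exchanged, $\Delta\notin\CC[W]$. Thus $\deg\pi\geq2$.

For the converse, let $h\geq g$ and $hm>N$. If $h>g$, then $\deg\pi=1$ by Lemma~\ref{lem:boundary}. If $h=g$ and $c=1$, Lemma~\ref{lem:c1} applies. By Lemma~\ref{lem:AH}, this covers the quadrics and the four exceptions.

We are left with $h=g$, $d\geq3$ and $2\leq c=N-(h-1)m<m$. So $c$ is the remainder of $N$ modulo $m$. Since $dN=m\binom{m+d-1}{d-1}$, we have $\gcd(m,d)>1$. If $d=3$, then $\deg\pi=1$ by Lemma~\ref{lem:cubic}. Let $d\geq4$. We have $m\geq4$, because $\binom{d+2}{2}$ is $0$ or $1$ modulo $3$. The pairs with $4\leq m,d\leq7$ and $\gcd(m,d)>1$ are the exceptional pair $(4,4)$, which has $c=1$, and
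\[
(4,6),\quad(5,5),\quad(6,4),\quad(6,6),\quad(7,7).
\]
For these five, $N=84,\,126,\,126,\,462,\,1716$, with remainders $0,1,0,0,1$. So $m\geq8$ or $d\geq8$, and $\deg\pi=1$ by Lemmas~\ref{lem:horace} and~\ref{lem:dragon}.

In every case $\deg\bar\pi=1$ and $\deg\pi\leq2$, and $\deg\pi=2$ exactly when \eqref{eq:cat} holds. The general fiber of $\sigma$ is smooth as a scheme, so the ideal is radical and has $\deg\pi$ minimal primes. The group $\mu_d^h$ permutes the components transitively and does not change the points $[v_i]\in\PP V$. Hence $\VSP(F,h)$ is irreducible.
\end{proof}

\section{Sums of powers over finite fields}
\label{sec:finite}

Irreducibility gives rational points, so the theorem answers the following version of Waring's problem. Let $P_h(q)$ be the proportion of forms of degree $d$ in $m$ variables over $\FF_q$ that equal $\lambda_1v_1^d+\cdots+\lambda_hv_h^d$ for some scalars $\lambda_i$ and linear forms $v_i$ over $\FF_q$.

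\begin{corollary}
\label{cor:finite}
Fix $m,d\geq2$ and $h\geq1$. There is a number $p_0$ with the following property. As $q\to\infty$ through powers of primes greater than $p_0$, we have $P_h(q)\to1$ if and only if $h\geq g(m,d)$ and $hm>N$.
\end{corollary}

\begin{proof}
Let $X\subset W$ be the cone over the Veronese variety, defined over $\ZZ[1/d!]$. Its $\FF_q$-points are the $q^m$ forms $\lambda v^d$. If $h<g$, a non-zero integer polynomial vanishes on all sums of $h$ points of $X$, so $P_h(q)\to0$ for large enough $p_0$. If $hm=N$, there are at most $\binom{q^m+h-1}{h}$ such sums, so $\limsup P_h(q)\leq1/h!\leq1/2$.

Let $h\geq g$ and $hm>N$. The general complex fiber of the addition map $X^h\to W$ is $\sigma^{-1}(F)/\mu_d^h$, which is irreducible because $\deg\bar\pi=1$. Geometric irreducibility of fibers is a constructible property~\cite[Th\'eor\`eme 9.7.7]{EGA}. So the fibers are non-empty and geometrically irreducible over a non-empty open subscheme of $W_{\ZZ[1/d!]}$. For large enough $p_0$, this subscheme contains all but $O(q^{N-1})$ points of $W(\FF_q)$. The fibers have bounded degree, so by the Lang--Weil estimate~\cite{LW} they have $\FF_q$-points when $q$ is large.
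\end{proof}

So most forms over such a field need exactly as many powers as a general complex form, unless $gm=N$. In that case a positive proportion of the forms need one more.

\section{Open Problems}

When $hm=N$, what is the monodromy group of the finitely many decompositions? It is natural to expect the full symmetric group. Here $\cT$ is a hypersurface, and the degeneration in Lemma~\ref{lem:horace} may help to find its components.

Does the theorem extend to decompositions of general tensors into rank one terms? The example of the projected Veronese surface shows that a proof must use more than the dimensions of the secant varieties.

We have no bound for $p_0$ in Corollary~\ref{cor:finite}. Is $p_0=d$ enough?

Finally, let $F$ be a general real form whose complex decompositions form a family of positive dimension. How many connected components can the set of real decompositions have?

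\end{document}
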